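# Trapped ghosts admit no regular slow rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rotation of the Bronnikov–Sushkov trapped-ghost wormholes has so far been studied to first order, where a rotation mode and a family of twist modes were reported. We carry the problem beyond that order. No twist mode is bounded on both sheets. The rotation mode is regular, but it has no regular continuation to second order, for any value $\lambda>2$ of the shape parameter. Its quadrupole equations have exactly one piecewise regular solution, and in it the scalar field jumps across the spheres where the kinetic term changes sign. The obstruction persists if the potential and the kinetic function are allowed to vary with the spin, and it is absent for the untrapped wormholes $1<\lambda<2$. With equatorial symmetry, every regular stationary axisymmetric deformation of these trapped ghosts is static and spherical to all orders. The proofs are analytic.

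**Keywords.** Classical general relativity; Wormholes; Slow rotation; Rigidity

## 1 Introduction

Our starting point is the Einstein–scalar action

$$S=\tfrac12\int d^4x\sqrt{-g}\,\big[\mathcal R-h(\phi)(\nabla\phi)^2-2V(\phi)\big],$$

in signature $(-,+,+,+)$, with field equations

$$\mathcal R_{\mu\nu}=h\,\partial_\mu\phi\,\partial_\nu\phi+Vg_{\mu\nu},\qquad h\,\Box\phi+\tfrac12h_\phi(\nabla\phi)^2=V_\phi. \tag{1.1}$$

Bronnikov and Sushkov [1] found regular static wormholes with $h<0$ around the throat and $h>0$ far from it, and called them trapped ghosts. Azreg-Aïnou [2] applied Hartle's slow-rotation scheme [3] to them. At first order he obtained a rotation mode in closed form and twist modes as series.

For the Ellis–Bronnikov wormhole, where $h$ has one sign, the rotation mode extends to second order [4], to fourth order [5], and numerically to rapid rotation [6]. Second-order rotating wormholes have recently been constructed in other theories as well [7]. We know of no result beyond first order for trapped ghosts.

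Their distinctive feature is the surface $h=0$, on which the scalar equation degenerates into a constraint. A similar constraint restricts phantom crossing in cosmology [8]. Bronnikov [9] observed that this surface splits the problem of spherical perturbations into separate boundary-value problems. Bronnikov and Ibadov [10] found numerically, for $\lambda=3$, that these problems share no growing mode, and concluded that the wormhole is radially stable. The idea that the surface $h=0$ overdetermines perturbations is due to [9, 10].

Counting conditions does not decide whether they are compatible for the particular source produced by rotation. We prove that they are incompatible for every $\lambda>2$. Section 2 reviews the static solution and derives the inequalities we need. Section 3 treats frame dragging and states the theorems. In section 4 we analyse the polar equations and construct a positive solution of their adjoint. Section 5 uses it to show that the angular momentum vanishes.

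## 2 Static wormholes

We take the throat radius as the unit of length. For $\lambda>1$ put $\epsilon=1/\lambda$ and

$$p=r^2+\lambda,\quad z=\frac{p}{r^2+\lambda^2},\quad s=\frac{r^2}{p},\quad T=1+z+z^2,\quad E=(1-z)^2(1+z).$$

Then $\epsilon\le z<1$, $0\le s<1$, $sz=(z-\epsilon)/(1-\epsilon)$ and $z'=2rz(1-z)/p$, where a prime denotes $d/dr$. The solution of [1] is

$$ds^2=-A\,dt^2+\frac{dr^2}{A}+R^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad R^2=pz,\quad A=\frac{T}{3z}, \tag{2.1}$$

with $r\in\mathbb R$ and $\phi=\phi_s(r)=\arctan(r/\lambda)$. A constant factor in $\phi$ has been absorbed into $h$. Define

$$\Sigma=AR^2,\qquad \alpha=\frac{A'}{2A},\qquad \beta=\frac{R'}{R},\qquad W=h\phi_s'^2=-\frac{2R''}{R}.$$

With $z_0=\frac23(1+\epsilon)$, differentiation gives

$$\Sigma=\frac{pT}{3},\quad \Sigma'=\frac{2r}{3}(3-2E),\quad \Sigma\alpha=-\frac{rE}{3},\quad \Sigma W=\frac{2(1-z^3)(z-z_0)}{1-\epsilon}. \tag{2.2}$$

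In particular, for $r\ge0$,

$$\Sigma\ge r^2/3,\qquad \Sigma'\ge 2r/3,\qquad \alpha\le0\le\beta. \tag{2.3}$$

For $\lambda>2$ the function $W$ has simple zeros at $r=\pm r_0$, where $z=z_0$. These *transition spheres* separate the *ghost region* $|r|<r_0$ from two *outer regions*. For $1<\lambda<2$ we have $W<0$ everywhere, so the ghost is not trapped. We assume $\lambda>2$ unless stated otherwise.

Four combinations occur in the perturbation equations:

$$w=-\frac{(\Sigma W)'}{\Sigma W},\quad c=(\Sigma W)'+2rW,\quad b=4\Sigma\alpha^2-2(\Sigma\alpha)',\quad \Gamma=\Sigma\alpha\frac{W'}{W}-2\Sigma\alpha'=b+\frac{c\alpha}{W}.$$

By (2.2) they are

$$\begin{aligned}
w&=2rz\Psi/p, & c&=8rT(1-z)^2(2sz-1)/p,\\
3b&=4sE^2/T+2E-4sz(1-z)^2(1+3z),\quad & 3\Gamma&=2(1-s)E+2sz(E\Psi-\Phi),
\end{aligned} \tag{2.4}$$

where

$$\Psi=\frac{3z^2}{T}+\frac{1-z}{z_0-z},\qquad \Phi=(1-z)^2\Big[2+6z+\frac{(1-z^2)(1+2z)}{T}\Big].$$

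All these functions are rational in $r$. As $|r|\to\infty$, for $\lambda\neq2$,

$$\Sigma\sim r^2,\quad W\sim2\lambda(\lambda-2)r^{-4},\quad \alpha,c=O(r^{-5}),\quad b,\Gamma=O(r^{-4}). \tag{2.5}$$

**Lemma 1.** *Everywhere $-\frac12<b\le2$. For $0\le r<r_0$,*

$$w\ge0,\qquad \Gamma>-\tfrac12,\qquad \Gamma+\Sigma w/r>0,\qquad 3\Gamma\le4+\tfrac13rw. \tag{2.6}$$

*For $r\ge r_0$,*

$$E\le\tfrac5{27},\qquad r|\alpha|<\tfrac14,\qquad \Sigma\le\tfrac32r^2,\qquad 0<rc\le\tfrac89, \tag{2.7}$$

*and $\Gamma<0$ for $r>r_0$.*

*Proof.* We use $z(1-z)^2\le\frac4{27}$, $z^2(1-z)^2\le\frac1{16}$ and

$$(1-z)^2(2+6z)\le\Phi\le(1-z)^2(3+7z).$$

The bounds on $b$ follow at once from (2.4).

In the ghost region $\Psi\ge1$. Hence $w\ge0$ and

$$3\Gamma\ge-2z(1-z)^2(2+6z)\ge-2\big(\tfrac8{27}+\tfrac38\big)>-\tfrac32 .$$

Next,

$$3(\Gamma+\Sigma w/r)=2(1-s)(E+zT\Psi)+2sz\big[(E+T)\Psi-\Phi\big].$$

Here $E+zT=1+2z^3$, $E+T=2+z^3$, and

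$$2\Psi\ge\frac{3(1-z)}{1+\epsilon-\frac32z}\ge3(1-z)\big(1-\epsilon+\tfrac32z\big).$$

Since $1-s=\epsilon(1-z)/[(1-\epsilon)z]$, we obtain

$$3(\Gamma+\Sigma w/r)\ge\frac{2(1-z)}{1-\epsilon}\Big[\frac{\epsilon}{z}+(z-\epsilon)(7z^2-3\epsilon)\Big].$$

The bracket is positive for $z\le\frac12$ because $3z^2<1$, and for $z\ge\frac12$ because $7z^2>3\epsilon$.

For the last inequality in (2.6), note that

$$3\Gamma-\tfrac13rw\le2(1-s)+2sz\big(E-\tfrac13\big)\Psi .$$

If $z\ge\frac59$, then $E<\frac13$. If $z\le\frac59$, then $\Psi\le5$ and $z(E-\frac13)\Psi\le\frac{50}{27}<2$. In both cases the right side is at most $4$.

For $r\ge r_0$ the quantities $z$, $s$ and $sz$ all exceed $\frac23$. Then (2.7) follows from $r|\alpha|=sE/T$, $\Sigma/r^2=T/(3s)$ and $(1-z)^2(2z-1)\le\frac1{27}$. For $r>r_0$ we also have $\Psi<1$, so

$$3\Gamma<2(1-z)^2\big[(1-s)(1+z)-sz(1+5z)\big]<0.\qquad\blacksquare$$

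## 3 Stationary motion: general considerations

We use the stationary axisymmetric metric of [2, 3], written as

$$ds^2=-Ae^{2n}dt^2+\frac{e^{2m}}{A}dr^2+R^2e^{2k}\big[d\theta^2+\sin^2\theta\,(d\varphi-\Omega\,dt)^2\big],\qquad \phi=\phi_s(r+\xi). \tag{3.1}$$

**Definition.** *A regular slow motion of order $M$ is given by formal power series $n,m,k,\xi,\Omega$ in a parameter $a_0$, without constant terms, such that:*

1. *their coefficients are smooth axisymmetric functions on $\mathbb R\times S^2$;*
2. *the coefficients of $n$, $\Omega$ and $\phi$ are bounded;*
3. *equations (1.1) hold through order $a_0^M$.*

*The functions $h$ and $V$ may also be power series in $a_0$ with smooth coefficients, reducing at $a_0=0$ to those of the static solution.*

The Taylor series of any smooth family of exact solutions (3.1) with these bounds is such a motion. In the scheme of [2] the series $n,m,k,\xi$ are in addition even in $a_0$.

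### 3.1 Rotation and twist modes

A constant term in $\Omega$ is removed by a rigid rotation of $\varphi$. Let $a_0^j\,\omega(r,\theta)$ be the first nonconstant term. By (A.3),

$$\partial_r(R^4\partial_r\omega)+\frac{R^2}{A\sin^3\theta}\,\partial_\theta(\sin^3\theta\,\partial_\theta\omega)=0 .$$

Expand $\omega$ in the derivatives $dP_\ell/d\cos\theta$ of the Legendre polynomials, $\ell\ge1$. The coefficients satisfy

$$(R^4f')'=\kappa R^2f/A,\qquad \kappa=L-2,\qquad L=\ell(\ell+1). \tag{3.2}$$

The twist modes of [2] are those with $\ell\ge2$. Their exponents at infinity are $\ell-1$ and $-\ell-2$, so for bounded $f$ the product $R^4ff'$ tends to zero at both ends. But

$$(R^4ff')'=R^4f'^2+\kappa R^2f^2/A ,$$

and therefore $f=0$. Thus **no twist mode is bounded on both sheets**. In [2] the solution decaying at $+\infty$ was identified with a solution of definite parity about the throat. The series in $1/r$ does not converge up to the throat, so it does not imply this parity.

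Only the rotation mode $\ell=1$ of [2] remains. Up to a constant,

$$\omega=6J\int_r^\infty\frac{dr}{R^4},\qquad J\ne0, \tag{3.3}$$

and the leading term of the angular momentum is $a_0^jJ$.

### 3.2 Statement of the results

**Theorem 1.** *Let $\lambda>2$ and $j\ge1$. There is no regular slow motion of order $2j$ in which $\Omega$ first becomes nonconstant at order $j$ and $n,m,k,\xi$ have no dipole ($P_1$) terms through order $j$. In particular:*

(a) *the rotation mode of [2] has no regular continuation to second order;*

(b) *an equatorially symmetric regular slow motion of infinite order is static and spherically symmetric to all orders.*

By (b), an equatorially symmetric family of exact solutions that is analytic in $a_0$ and obeys condition 2 contains no rotating member.

The second theorem locates the failure. It concerns the quadrupole equations, that is, (4.5) below with $\ell=2$ and $J\neq0$. Call a solution $(n,\xi)$ *piecewise regular* if it is smooth on the closure of each of the three regions, if $n$ and $n'$ are continuous, and if $n$ and $\phi_s'\xi$ are bounded.

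**Theorem 2.** *For $\lambda>2$ the quadrupole equations have exactly one piecewise regular solution, and its $\xi$ is discontinuous at $r=\pm r_0$. For $1<\lambda<2$ they have exactly one smooth solution with $n$ and $\phi_s'\xi$ bounded.*

## 4 Slow rotation beyond first order

### 4.1 The polar equations

Consider a multipole $P_\ell(\cos\theta)$, $\ell\ge2$, at an order $i\le2j$ at which products of lower-order terms of $n,m,k,\xi$ do not contribute to it. In this section $n,m,k,\xi$ denote its radial coefficients. Put

$$\tau=6J^2/R^4\quad\text{if }(\ell,i)=(2,2j),\qquad \tau=0\quad\text{otherwise}.$$

The following equations are derived in the Appendix. First,

$$m=\tau-n,\qquad (n+k)'=-2\alpha n-W\xi+(\alpha+\beta)\tau. \tag{4.1}$$

In terms of

$$y=n-\alpha\xi,\qquad \mu=\xi'+y-\tau,\qquad \zeta=\kappa\xi+\Sigma y'-2ry, \tag{4.2}$$

the scalar equation and the lapse equation read

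$$(\Sigma W\mu)'=W\zeta,\qquad (\Sigma y')'=Ly+\Gamma\mu-2\tau. \tag{4.3}$$

For $\ell=2$, differentiating $\zeta$ gives

$$\zeta'=(4+\Gamma)\mu-2ry'+2\tau. \tag{4.4}$$

If a solution is smooth up to a transition sphere, the first equation in (4.3) forces $\mu=0$ there. Geometrically, $(\nabla\phi)^2$ must be constant on the surface $h=0$.

An equivalent form of (4.3) is

$$\begin{aligned}
\mathcal L_1(n,\xi)&\equiv(\Sigma n')'-(L+b)n+\tfrac12c\,\xi=-2\tau(1+r\alpha-\Sigma\alpha'),\\
\mathcal L_2(n,\xi)&\equiv(\Sigma W\xi')'-(\kappa W+c\alpha)\xi+c\,n=(\Sigma W\tau)'.
\end{aligned} \tag{4.5}$$

We use the standard theory of regular singular points [11]. By (2.5), infinity is such a point for the pair $(n,\xi/r)$, with exponents $\ell+1,\ \ell,\ -\ell,\ -\ell-1$. The source admits a particular solution of order $r^{-4}$.

If $n$ and $\phi_s'\xi$ are bounded, then $(n,\xi/r)=O(r)$, which excludes both positive exponents. Hence

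$$n,\ \xi/r=O(r^{-2}), \tag{4.6}$$

and these estimates may be differentiated. We call such solutions *decaying*. At each end they form a two-parameter family.

### 4.2 The homogeneous equations

In the outer regions $c>0$, so (4.5) is a cooperative system and the usual barrier argument [12] applies.

**Lemma 2.** *Let $(n,\xi)$ be a decaying solution of $\mathcal L_1=\mathcal L_2=0$ that is smooth on $[r_1,\infty)$.*

(a) *If $r_1>r_0$ and $n,\xi\le0$ at $r_1$, then $n\le0$ on $[r_1,\infty)$.*

(b) *If $r_1=r_0$ and the solution is not zero, then $nn'<0$ at $r_0$.*

*Proof.* Take $\bar n=\frac14r^{-3/2}$ and $\bar\xi=r^{-1/2}$. For $r\ge r_0$, Lemma 1 gives

$$\frac{\mathcal L_1(\bar n,\bar\xi)}{\bar n}=\frac{15\Sigma}{4r^2}-(3-2E)-L-b+2rc\le\frac{45}8-\frac{71}{27}-\frac{11}2+\frac{16}9<0,$$

$$\frac{\mathcal L_2(\bar n,\bar\xi)}{\bar\xi}=W\Big(\frac{3\Sigma}{4r^2}+1-\kappa\Big)+\frac cr\Big(r|\alpha|-\frac14\Big)<0 .$$

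Suppose that $C=\sup\max(n/\bar n,\xi/\bar\xi)$ is positive. By (4.6) the supremum is attained. The functions $U_1=C\bar n-n$ and $U_2=C\bar\xi-\xi$ are nonnegative, one of them has a zero, and $\mathcal L_{1}(U_1,U_2)$ and $\mathcal L_{2}(U_1,U_2)$ are negative.

At an interior zero of $U_i$ we would have $\mathcal L_i\ge0$. The zero is therefore at $r_1$, which proves (a).

In case (b) we can arrange $C>0$ by an overall change of sign. If $U_2(r_0)=0$, then $\mathcal L_2=c(U_2'+U_1)\ge0$ at $r_0$, which is impossible. So $U_1(r_0)=0$ and $U_1'(r_0)\ge0$. This gives $n>0$ and $n'\le C\bar n'<0$ at $r_0$. ∎

**Lemma 3.** *For $\tau=0$ and $\ell\ge2$, the only piecewise regular solution of (4.5) is zero.*

*Proof.* Where $W<0$, equations (4.5) and $c\alpha=W(\Gamma-b)$ give

$$(2\Sigma nn'-\Sigma W\xi\xi')'=2\Sigma n'^2+2(L+b)n^2+|W|\big[\Sigma\xi'^2+(\kappa+\Gamma-b)\xi^2\big]. \tag{4.7}$$

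All coefficients on the right are positive by Lemma 1. The integral of the left side over the ghost region is $[2\Sigma nn']_{-r_0}^{r_0}$. It is nonpositive by Lemma 2(b) and its mirror image, so the solution vanishes in the ghost region. Then $n(\pm r_0)=0$, and Lemma 2(b) shows that it vanishes outside as well. ∎

### 4.3 The adjoint equations

Now let $\ell=2$ and $r\ge0$. The adjoint of (4.3)–(4.4) is

$$(\Sigma\chi')'+w\Sigma\chi'=4\chi+\Gamma(\chi-\nu),\qquad \Lambda'=6\nu,\qquad \Lambda\equiv\Sigma\nu'+2r\chi. \tag{4.8}$$

The left side of the first equation equals $\Sigma W(\chi'/W)'$. Given a solution, set

$$\hat n=\tfrac12(\chi-\nu),\qquad \hat\xi=-(\chi'+2\alpha\hat n)/W.$$

Then (4.8) gives

$$(\Sigma\hat n')'=(6+\Gamma)\hat n+\frac{c\chi'}{2W},\qquad \Sigma W\hat\xi'=-4\chi-2\Sigma(\alpha\hat n'-\alpha'\hat n). \tag{4.9}$$

The first relation is $\mathcal L_1(\hat n,\hat\xi)=0$. Differentiating the second and using (A.2) gives $\mathcal L_2(\hat n,\hat\xi)=0$.

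The first-order system for $(\chi,\nu,\Lambda,W\hat\xi)$ has a simple pole at $r_0$, with residue $\mathrm{diag}(0,0,0,1)$. Hence $\chi,\nu,\Lambda$ have one-sided limits there and $W\hat\xi\to0$. In other words,

$$\chi'=-\alpha(\chi-\nu)\quad\text{at }r_0. \tag{4.10}$$

If all three limits vanish, the solution belongs to the exponent $1$, and $(\hat n,\hat\xi)$ is analytic at $r_0$.

At infinity the exponents of (4.8) are $2,1,-3,-4$. The solutions on $(r_0,\infty)$ with $\chi,\nu=O(r^{-3})$ thus form a two-dimensional space. For them $\hat n$ and $\hat\xi$ are bounded, so $(\hat n,\hat\xi)$ is decaying. The solutions on $[0,r_0)$ with $\chi'(0)=\nu'(0)=0$ also form a two-dimensional space.

Continuity of $\chi,\nu,\Lambda$ at $r_0$ imposes three linear conditions on these four constants, so a nonzero solution exists. We call it a *matched solution*. By (4.10) it is $C^1$ on $[0,\infty)$. It cannot vanish identically on $[0,r_0)$, since Lemma 2(b) would then make it vanish outside too.

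We shall show that $\chi$ has no zero. Two lemmas first exclude certain values of a matched solution.

#### (i) The outer region

**Lemma 4.** *A matched solution cannot satisfy*

$$\nu\ge\max(\chi,0),\qquad \chi'\le0,\qquad \nu'>0,\qquad \Lambda>0 \tag{4.11}$$

*at any point $r_1\ge r_0$.*

*Proof.* Suppose it does. Then $\hat n\le0$ and $\hat n'<0$ at $r_1$. Since $\hat n\to0$, the derivative $\hat n'$ has a first zero $r_2>r_1$. There $\hat n<0$ and $\hat n''\ge0$, so $\mathcal L_1=0$ gives $\hat\xi(r_2)<0$. Lemma 2(a) now shows that $\hat n\le0$ on all of $[r_1,\infty)$.

Because $\Gamma<0$, the right side of the first equation in (4.8) is at least $4\chi$. So $\chi$ has no positive interior maximum, and $\chi\le\chi_1\equiv\max(\chi(r_1),0)$ on $[r_1,\infty)$.

Let $H=\Lambda-2r\chi_1$. At $r_1$ we have $H=\min(\Sigma\nu',\Lambda)>0$. Moreover,

$$\Sigma\nu'\ge H,\qquad H'=6\nu-2\chi_1 .$$

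Thus $H>0$ and $\nu\ge\chi_1$ persist, and $\nu$ increases strictly from a nonnegative value. This contradicts $\nu\to0$. ∎

#### (ii) The ghost region

Put $D=\nu-4\chi$ and $F=3\nu-4r\chi'$.

**Lemma 5.** *A matched solution cannot satisfy*

$$\nu>0,\qquad \nu',\ \Lambda,\ D,\ D',\ F\ \ge0 \tag{4.12}$$

*at any point of $[0,r_0)$.*

*Proof.* We show that (4.12), once true, persists up to $r_0$. Wherever it holds,

$$\Lambda'=6\nu>0,\qquad (\Sigma\nu')'=6\nu-2\chi-2r\chi'\ge4\nu>0 .$$

Only the inequalities for $D'$ and $F$ therefore need attention. Since $4+\Gamma>0$ and $\chi\le\nu/4$,

$$(\Sigma\chi')'\le-w\Sigma\chi'+\big(1-\tfrac34\Gamma\big)\nu. \tag{4.13}$$

Suppose $D'=0$ at a point where (4.12) holds. Then $\chi'=\nu'/4\ge0$, so $x=4r\chi'/(3\nu)$ lies in $[0,1]$. By (4.13) and (2.6),

$$(\Sigma D')'\ge\nu\Big[(1-x)\big(\tfrac32+3\Gamma\big)+3x\big(\Gamma+\Sigma w/r\big)\Big]>0 .$$

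Suppose $F=0$ at such a point. Then $r>0$, $\chi'=3\nu/(4r)$ and $3\nu'-4\chi'\ge8\chi'$. By (4.13), (2.3) and (2.6),

$$\Sigma F'\ge\nu\Big[\frac{6\Sigma}{r}+3\Sigma'-4r+3\Sigma w+3r\Gamma\Big]\ge3r\nu\,(\Gamma+\Sigma w/r)>0 .$$

So (4.12) persists. At $r_0$ we obtain $\nu\ge\max(\chi,0)$, $\nu'>0$ and $\Lambda>0$, while (4.10) gives $\chi'\le0$. This contradicts Lemma 4. ∎

#### (iii) Positivity

**Proposition 6.** *After a choice of overall sign, a matched solution has $\chi>0$ and $\Lambda\ge0$ on $[0,\infty)$.*

*Proof.* If $\chi(0)=0$, then $\nu(0)\ne0$, and either the solution or its negative satisfies (4.12) at $r=0$. We may therefore take $\chi(0)>0$.

Let $u$ solve $(\Sigma u')'=6u$ with $u(0)=1$ and $u'(0)=0$, and put $Q=\Sigma u'/u$. Then $Q'=6-Q^2/\Sigma$, and (2.3) implies $Q\ge r$. Equations (4.8) give

$$u\,(\Lambda-Q\nu)=\int_0^r2r\chi\,u'\,dr. \tag{4.14}$$

*Step 1: $\chi>0$ on $[0,r_0]$.* Let $Y=\Sigma\chi'+r\chi/3$, so that $Y(0)=0$. Let $[0,r_*]$ be the largest subinterval of $[0,r_0]$ starting at $0$ on which $Y\ge0$. On it $\chi>0$, and

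$$(r\chi)'\ge\Big(1-\frac{r^2}{3\Sigma}\Big)\chi\ge0 .$$

Hence (4.14) yields

$$0\le\Lambda-Q\nu\le2r\chi\quad\text{on }[0,r_*]. \tag{4.15}$$

Suppose $r_*<r_0$. Then $Y=0$ and $Y'\le0$ at $r_*$. There

$$Y'=\Big(4+\frac{rw}3+\frac13-\frac{r^2}{9\Sigma}\Big)\chi+\Gamma(\chi-\nu),$$

so that $\Gamma(\nu-\chi)\ge(4+rw/3)\chi>0$. There are two cases.

- If $\Gamma(r_*)>0$, the last inequality in (2.6) gives $\nu\ge4\chi$. Also $\chi'\le0$, and (4.15) gives $\Lambda\ge0$ and $\Sigma\nu'\ge r(\nu-2\chi)\ge0$. So $(\chi,\nu)$ satisfies (4.12).
- If $\Gamma(r_*)<0$, the bound $\Gamma>-\frac12$ gives $-\nu\ge7\chi$. By (4.15), $-\Lambda\ge5r\chi$ and $-\Sigma\nu'\ge7r\chi$. From $Y=0$ we get $-4\Sigma\chi'=\frac43r\chi$ and $-4r\chi'\le4\chi$. So $(-\chi,-\nu)$ satisfies (4.12).

Both cases contradict Lemma 5. Hence $r_*=r_0$.

*Step 2: $\chi>0$ on $(r_0,\infty)$.* Suppose $r_1>r_0$ is the first zero of $\chi$. Then $\chi'\le0$ at $r_1$, and $\Lambda>Q\nu$ there by (4.14).

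If $\nu(r_1)\ge0$, then $\Sigma\nu'=\Lambda>0$ at $r_1$, contradicting Lemma 4.

If $\nu(r_1)<0$, then $\hat n$ and $\hat\xi$ are positive at $r_1$. Lemma 2(a), applied to $(-\hat n,-\hat\xi)$, gives $\hat n\ge0$ on $[r_1,\infty)$. The right side of the first equation in (4.8) is then at most $4\chi$, so $\chi$ has no negative minimum and stays nonnegative. Thus $r_1$ is a local minimum of $\chi$. But (4.8) then gives $\Sigma\chi''=-\Gamma\nu<0$ at $r_1$, a contradiction.

*Step 3: $\Lambda\ge0$.* The function $\Lambda$ is $C^2$ and vanishes at $0$ and at infinity. It satisfies $\Sigma\Lambda''=6(\Lambda-2r\chi)$, so it has no negative minimum. ∎

## 5 The angular momentum

**Proposition 7.** *If (4.5), with $\ell=2$ and $\tau=6J^2/R^4$, has a piecewise regular solution with continuous $\xi$, then $J=0$.*

*Proof.* The equations are invariant under $(n(r),\xi(r))\mapsto(n(-r),-\xi(-r))$. By Lemma 3, $n$ is therefore even and $\xi$ is odd, so $\zeta(0)=y'(0)=0$.

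Let $(\chi,\nu)$ be as in Proposition 6, and define

$$I=\chi\zeta-\Sigma\chi'\mu-\Sigma\nu y'+\Lambda y .$$

Writing $\Sigma\chi'\mu=(\chi'/W)(\Sigma W\mu)$ and using (4.3), (4.4) and (4.8), we find

$$I'=2\tau(\chi+\nu)\qquad(r\ne r_0).$$

On both sides of $r_0$ we have $\mu=0$, that is, $\xi'=\tau-y$. Continuity of $n,n',\xi$ thus implies continuity of $y,\xi',y',\zeta$, and hence of $I$.

Moreover $I(0)=0$, and $I\to0$ at infinity by (4.6). Integrating, and then integrating by parts with $\nu=\Lambda'/6$, we obtain

$$0=12J^2\int_0^\infty\frac{\chi+\nu}{R^4}\,dr=12J^2\int_0^\infty\frac{\chi+\frac23\beta\Lambda}{R^4}\,dr. \tag{5.1}$$

The last integrand is strictly positive, so $J=0$. ∎

**Proof of Theorem 1.** Suppose such a motion exists. By section 3.1, the first nonconstant term of $\Omega$ is (3.3), with $J\neq0$. By (A.3), $\Omega$ enters the equations for $n,m,k,\xi$ only through terms quadratic in its gradient, which begin at order $2j$.

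We show by induction on $i<2j$ that the coefficients of $n,m,k,\xi$ of order $i$ contain only $\ell\le1$. Assume this at all lower orders. By the hypothesis on dipoles, the lower-order coefficients are then spherical through order $j$.

A product of lower-order terms whose total order is at most $2j$ contains at most one factor of order greater than $j$. It is therefore either spherical or linear in a dipole, and contributes only to $\ell\le1$. The same is true of the terms produced by the dependence of $h$ and $V$ on $a_0$.

Each multipole $\ell\ge2$ at order $i$ thus satisfies (4.1) and (4.5) with $\tau=0$. Lemma 3 gives $n=\xi=0$ for this multipole. Then $m=0$ and $k$ is constant, and the $rr$ Einstein equation reduces to $\kappa k=0$. This completes the induction.

At order $2j$ the same reasoning shows that the quadrupole is a smooth decaying solution of (4.5) with $\tau=6J^2/R^4$. This contradicts Proposition 7.

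Part (a) is the case $j=1$, since the solution of [2] has no first-order terms in $n,m,k,\xi$. In part (b), equatorial symmetry excludes all dipoles. Hence $\Omega$ is constant at every order, and the induction continues indefinitely. ∎

**Proof of Theorem 2.** Let $\lambda>2$. Uniqueness is Lemma 3. For existence we seek $n$ even and $\xi$ odd. Such solutions on $[0,r_0)$ depend on two constants, and so do the decaying solutions on $(r_0,\infty)$.

In the variables $(n,n',\xi,\Sigma W\mu)$, the only singular term of the first-order system at $r_0$ is the simple pole in

$$\xi'=\frac{\Sigma W\mu}{\Sigma W}-y+\tau .$$

Its residue is nilpotent of rank one. So $\Sigma W\mu$ has a limit on each side, and the solution is analytic up to $r_0$ exactly when that limit vanishes.

These two conditions and the continuity of $n,n'$ are four linear equations for the four constants. By Lemma 3 their homogeneous version has only the zero solution, so they are solvable. By Proposition 7 and parity, $\xi$ jumps at both transition spheres.

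Let $1<\lambda<2$. The bounds on $b$ still hold. Now $\Psi>0$ everywhere, so $3\Gamma\ge-2z\Phi>-2$. The coefficients in (4.7) are again positive, and integration over the whole line gives uniqueness. The conditions $n'(0)=\xi(0)=0$ therefore fix the two constants of the decaying solution, which extends by parity to a smooth solution on $\mathbb R$. ∎

## 6 Conclusion

For the Bronnikov–Sushkov trapped ghosts, the twist modes fail at first order and the rotation mode fails at second order.

The second failure has a simple meaning. The quadrupole displacement of the surface $h=0$ is $-a_0^2\,\xi(r_0)P_2(\cos\theta)$. The ghost region and the outer region each determine this flattening, and by Theorem 2 the two values never agree. Changing $h$ and $V$ with the spin does not help, since at leading order this affects only the spherical sector. When the ghost is not trapped there is no such surface, and the quadrupole equations have a smooth solution. The surfaces that stabilize the wormhole radially according to [10] thus also prevent it from rotating slowly.

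Our results concern smooth fields expanded about (2.1). They leave open rotating solutions that are not smoothly connected to the static ones, expansions with dipole terms at or before the order at which rotation starts, and configurations with additional matter on the transition surfaces.

## Appendix

**Static identities.** Regard $V$ as a function of $r$. The massless static solution satisfies [1]

$$\begin{gathered}
\Sigma'=2\Sigma(\alpha+\beta),\qquad \Sigma(\beta-\alpha)=r,\qquad W=-2(\beta'+\beta^2),\\
R^2V=-(\Sigma\alpha)',\qquad R^2V'=\Sigma'W+\tfrac12\Sigma W'.
\end{gathered} \tag{A.1}$$

Differentiating the first three relations gives

$$(\Sigma\alpha')'=(2+b)\alpha-\tfrac12c,\qquad \Sigma''-2(\alpha+\beta)\Sigma'+4\Sigma\alpha^2+2\Sigma W=-2. \tag{A.2}$$

**Ricci tensor.** Put $N=\sqrt A\,e^n$ and $X=Re^k\sin\theta$. Let $q_{ab}$ be the metric of the $(r,\theta)$ surfaces, with derivative $\nabla_a$ and Gauss curvature $K$. Let $\sigma_{ab}=X^2\partial_a\Omega\,\partial_b\Omega/(2N^2)$, with trace $\sigma$. In the frame of the observers with zero angular momentum,

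$$\begin{gathered}
\mathcal R_{\hat t\hat t}=\Box\ln N-\sigma,\qquad \mathcal R_{\hat\varphi\hat\varphi}=-\Box\ln X-\sigma,\qquad \mathcal R_{\hat t\hat\varphi}\propto\nabla^a(X^3N^{-1}\nabla_a\Omega),\\
\mathcal R_{ab}=Kq_{ab}-N^{-1}\nabla_a\nabla_bN-X^{-1}\nabla_a\nabla_bX+\sigma_{ab}.
\end{gathered} \tag{A.3}$$

By (3.3), at order $2j$ only $\sigma_{rr}$ is nonzero, and $R^2\sigma=3\tau\sin^2\theta=2\tau(1-P_2)$.

**Equations (4.1).** Linearizing in $n,m,k,\xi$, equations (1.1) give

$$R^2(\mathcal R_{\hat\theta\hat\theta}-\mathcal R_{\hat\varphi\hat\varphi})=R^2\sigma-(\partial_\theta^2-\cot\theta\,\partial_\theta)(n+m)=0,$$

$$\mathcal R_{r\theta}=\partial_\theta\big[-(n+k)'-(\alpha-\beta)n+(\alpha+\beta)m\big]=W\partial_\theta\xi .$$

Since $(\partial_\theta^2-\cot\theta\,\partial_\theta)P_2=3\sin^2\theta$, these are (4.1).

**Equations (4.3).** Pass to the radial coefficients and put $\rho=r+\xi P_\ell$. Define $\mu$ and $Z$ by

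$$(\nabla\rho)^2=A(\rho)(1+2\mu P_\ell),\qquad \Box\rho=\frac{\Sigma'(\rho)+ZP_\ell}{R^2(\rho)}.$$

Then $\mu=\xi'-\alpha\xi-m$, in agreement with (4.2), and

$$Z=\Sigma\xi''+\Sigma'(\xi'-2m)+\Sigma(n+2k-m)'-(L+\Sigma''-2\beta\Sigma')\xi=(\Sigma\mu)'-\zeta .$$

The last equality uses (4.1), (A.1) and (A.2).

The scalar equation is $W(\rho)\Box\rho+\frac12W'(\rho)(\nabla\rho)^2=V'(\rho)$. By (A.1) it reduces to $WZ+\Sigma W'\mu=0$, which is the first equation in (4.3).

Since $\ln N=\frac12\ln A(\rho)+yP_\ell$, the equation $\Box\ln N=\sigma-V$ becomes

$$(\Sigma y')'-Ly+\alpha Z+2\Sigma\alpha'\mu=-2\tau .$$

Eliminating $Z$ gives the second equation in (4.3).

**Equations (4.5).** The second equation follows by inserting (4.2) into $(\Sigma W\mu)'=W\zeta$. The first follows from

$$(\Sigma n')'=(\Sigma y')'+(\Sigma\alpha')'\xi+2\Sigma\alpha'\xi'+\alpha(\Sigma\xi')',$$

together with (4.3), (A.2) and $(\Sigma\tau)'=-2r\tau$.

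**The remaining equations.** Suppose (4.1) and (4.5) hold on an interval, and let $\mathcal E^\mu{}_\nu$ be the residual of the Einstein equations in the multipole considered. The angular Bianchi identity makes its angular part vanish, and the lapse equation then gives $\mathcal E^t{}_t=\mathcal E^r{}_r$. The radial identity reduces to $(R^2\mathcal E^r{}_r)'=0$. Adding a constant $k_0$ to $k$ changes $R^2\mathcal E^r{}_r$ by $-\kappa k_0$, so exactly one choice of this constant solves all the equations.
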